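\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Braid}{Braid}

\title{Torus-covering knots which attain the maximal braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura proved that a torus-covering link of degree $m$ has braid index at most $2m$, and found knots attaining this bound for $m=2$. We prove that it is attained by infinitely many knotted tori for every $m\ge2$: the turned spun $T^2$-knot of the torus $(p,q)$-knot has braid index exactly $2p$ whenever $q$ is large enough in terms of $p$. For spun $T^2$-knots we lower the bound to $2m-1$, and for all torus knots with $p<q$ we find the exact value $p+1$. Thus knotted tori with the same knot quandle can have braid indices $p+1$ and $2p$.
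\end{abstract}

\maketitle

\section{Introduction}

A \emph{surface link} is a closed oriented surface smoothly embedded in $S^4$. It is a \emph{surface knot} if it is connected, and a \emph{$T^2$-knot} if it is a torus. Every surface link $S$ can be moved into a tubular neighborhood of the standard 2-sphere so that it projects onto the sphere as a simple branched covering (see \cite{Kamada}). The least degree of such a covering is the \emph{braid index} $\Braid(S)$. With the standard torus in place of the sphere, one obtains the \emph{torus-covering links} of Nakamura \cite{N0}. Spun and turned spun $T^2$-knots of closed $m$-braids are examples of degree $m$. In \cite{N}, Nakamura braided every torus-covering link $S$ of degree $m$ over the sphere, and obtained
\begin{equation}\label{upper}
\Braid(S)\le 2m.
\end{equation}

The purpose of this paper is to show that \eqref{upper} is optimal for knots in every degree. For disconnected surfaces this is immediate, since each of $m$ parallel tori needs two sheets. For knots of degree two it is shown in \cite{N}, using Kamada's theorem \cite{Kamada92} that surface links of braid index at most three are ribbon. That argument cannot give a lower bound greater than four. Tanaka \cite{Tanaka} gave lower bounds of arbitrary size by counting quandle colorings, but we will see that colorings cannot give the right value for our examples. For other estimates of the braid index, see \cite{KST,ACCP}.

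We prove that the turned spun $T^2$-knot of the torus $(p,q)$-knot has braid index $2p$ for every $p\ge2$ and all sufficiently large $q$ (Theorem \ref{main}). This follows from a lower estimate which applies to surface knots of any genus (Theorem \ref{lower}). In contrast, the spun $T^2$-knot of the same torus knot has braid index $p+1$, and no spun $T^2$-knot of a closed $m$-braid with $m\ge2$ attains \eqref{upper} (Theorem \ref{spun}).

The lower estimate uses a mod 2 invariant of a surface knot with a representation in $\Z/p*\Z/q$. For a covering of degree less than $2p$, we lift the representation on each fiber to a group in which the generator of $\Z/q$ acquires infinite order. The main point is that the possible lifts form a tree. This lets us cut the base sphere along disjoint circles and express the invariant by classical linking numbers, which turn out to vanish.

Section \ref{s:prelim} recalls the constructions and defines the invariant. Section \ref{s:statement} states the theorems. The tree of lifts is constructed in Section \ref{s:lift}, and Theorem \ref{lower} is proved in Section \ref{s:proof}. Section \ref{s:example} treats spun $T^2$-knots.

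\section{Torus-covering knots and a mod 2 invariant}\label{s:prelim}

We fix our terminology in Section \ref{ss:braid} and introduce the invariant in Section \ref{ss:theta}.

\subsection{Closed surface braids and spun $T^2$-knots}\label{ss:braid}

Write $S^4=(D^2\times S^2)\cup(S^1\times B^3)$. A \emph{closed surface braid} of degree $n$ is a surface link $S\subset \mathrm{Int}\,D^2\times S^2$ whose projection to $S^2$ is an orientation-preserving simple branched covering of degree $n$. Its monodromy around each branch value is conjugate to $\sigma_1^{\pm1}$ in the $n$-braid group. A circle $\gamma\subset S^2$ avoiding the branch values bounds a proper disk $\Delta\subset B^3$. The 3-sphere $(D^2\times\gamma)\cup(S^1\times\Delta)$ meets $S$ transversely in the closure of the monodromy braid of $\gamma$. We call this closed braid the \emph{link over $\gamma$}.

Next write $S^4=(B^3\times S^1)\cup(S^2\times D^2)$, and let $r_t$ be the rotation of $B^3$ through the angle $t$ about the vertical axis. The \emph{spun} and \emph{turned spun $T^2$-knots} of a knot $K\subset\mathrm{Int}\,B^3$ are
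\[
S(K)=K\times S^1,\qquad S'(K)=\bigcup_{t\in S^1}r_t(K)\times\{t\}
\]
(see \cite{Boyle}). If $K$ is a closed $m$-braid, both are torus-covering knots of degree $m$ \cite{N0}. By van Kampen's theorem, both have the same group, meridian and peripheral subgroup as $K$. In particular their knot quandles are isomorphic.

\subsection{A mod 2 invariant}\label{ss:theta}

Let $C$ be a circle on a surface knot $S$. Take a compact oriented surface $F\subset S^4$ bounded by $C$, normal to $S$ along $C$ and transverse to $S$ elsewhere. Let $o(F)$ be the obstruction to extending the normal vector field of $C$ in $S$ to a nowhere zero normal field on $F$. Then
\[
Q(C)=\#(\mathrm{Int}\,F\cap S)+o(F)\pmod 2
\]
defines the \emph{Rokhlin form} $Q:H_1(S;\Z/2)\to\Z/2$. It depends only on $(S^4,S)$ and satisfies $Q(x+y)=Q(x)+Q(y)+x\cdot y$ (see \cite{FK}). Suppose that a 3-sphere meets $S$ transversely in a link $L$ with a component $C$. A Seifert surface of $C$ in this 3-sphere has $o(F)=0$, so
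\begin{equation}\label{Qlk}
Q(C)=\lk(C,L-C)\pmod2.
\end{equation}

For coprime integers $p,q\ge2$, put
\[
G=\langle a\mid a^p\rangle*\langle b\mid b^q\rangle,\qquad \mu=ab.
\]
The centralizer of $\mu^k$ is $\langle\mu\rangle$ for each $k\ne0$. Let $w:G\to\Z/pq$ be the abelianization, normalized by $w(\mu)=1$. It is injective on both factors.

A homomorphism $\rho:\pi_1(S^4-S)\to G$ is \emph{meridional} if it takes positive meridians to conjugates of $\mu$. Given a loop $\gamma$ on $S$, let $\gamma^+$ be a push-off and let $m$ be the meridian through its initial point. Join both to the base point by the same path. They commute, so $\rho(\gamma^+)=\rho(m)^k$ for a unique integer $k$. The number
\[
\kappa(\gamma)=k-\lk(\gamma^+,S)
\]
is independent of the choices and defines a class $\kappa\in H^1(S;\Z)$. Applying $w$ shows that $\kappa$ is divisible by $pq$.

\begin{df}
We define $\theta(S,\rho)\in\Z/2$ to be the value of $Q$ on the Poincar\'e dual of $\kappa/pq$.
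\end{df}

Let $K_{p,q}$ denote the torus $(p,q)$-knot. The next lemma expresses the familiar fact that turning changes the Rokhlin form (cf.\ \cite{Boyle}).

\begin{lem}\label{turned}
There is a meridional $\rho$ with $\theta(S'(K_{p,q}),\rho)=1$.
\end{lem}

\begin{proof}
The quotient of the group of $K=K_{p,q}$ by its center is $G$, and the generators $a,b$ can be chosen so that a meridian maps to $\mu$. Let $\rho$ be this quotient map. The preferred longitude maps to $\mu^{\pm pq}$, so $\kappa(K\times\{0\})=\pm pq$.

Place $K$ so that it has a unique highest point $P$, lying on the vertical axis, and put $C=\{P\}\times S^1$. The vertical segment from $P$ to the north pole sweeps out an annulus, which is capped off by $\{\text{north pole}\}\times D^2$. This gives a disk $F$ bounded by $C$ whose interior misses $S'(K)$. Hence $\kappa(C)=0$, and the dual of $\kappa/pq$ is $\pm C$. The horizontal planes trivialize the normal bundle of $F$, and the tangent vector of $r_t(K)$ at $P$ turns once in them. Thus $Q(C)=1$.
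\end{proof}

\section{A lower estimate of the braid index}\label{s:statement}

We now state the results, in the notation of Section \ref{s:prelim}.

\begin{thm}\label{lower}
For each $p\ge2$ there is a number $q_0(p)$ such that the following holds for every $q\ge q_0(p)$ coprime to $p$. If a surface knot $S$, of any genus, has a meridional homomorphism $\rho$ to $\Z/p*\Z/q$ with $\theta(S,\rho)=1$, then $\Braid(S)\ge2p$.
\end{thm}

\begin{thm}\label{main}
Let $p\ge2$, and let $q\ge q_0(p)$ be coprime to $p$. Then
\[
\Braid(S'(K_{p,q}))=2p.
\]
Consequently, for every $m\ge2$, infinitely many torus-covering $T^2$-knots of degree $m$ attain the bound \eqref{upper}.
\end{thm}

Theorem \ref{main} follows from Theorem \ref{lower}, Lemma \ref{turned} and \eqref{upper}, because $K_{p,q}$ is a closed $p$-braid. Different values of $q$ give different knot groups.

Without the turn, the bound can be lowered.

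\begin{thm}\label{spun}
If a knot $K$ is the closure of an $m$-braid with $m\ge2$, then $\Braid(S(K))\le2m-1$. For all coprime $p,q$ with $2\le p<q$, we have $\Braid(S(K_{p,q}))=p+1$.
\end{thm}

In particular, no lower bound depending only on the knot quandle can exceed $p+1$ for $S'(K_{p,q})$.

\section{The tree of lifts}\label{s:lift}

This section concerns a single fiber. We state Proposition \ref{tree} in Section \ref{ss:systems}, prepare its proof in Section \ref{ss:pictures}, and prove it in Section \ref{ss:treeproof}. Throughout, $q\ge4p$. An element of a free product is \emph{elliptic} if it is conjugate into a factor.

\subsection{Systems and their lifts}\label{ss:systems}

Let $\Sigma$ be a disk with finitely many holes and a base point on its outer boundary. We orient all simple closed curves counterclockwise. A \emph{system} is a homomorphism $\rho:\pi_1(\Sigma)\to G$ which takes the boundary of each hole to a conjugate of $\mu^k$ for some $k\ge1$. We call $k$ the \emph{weight} of the hole. The \emph{weight} of $\rho$ is the sum of these weights, and its \emph{product} is the image of the outer boundary.

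If a simple closed curve $c$ encloses total weight $k$, then $w(\rho(c))=k$. Also $w(\langle a\rangle)$ consists of the multiples of $q$, $w(\langle b\rangle)$ consists of the multiples of $p$, and $w(b^p)=p$. This proves the following.

\begin{lem}\label{curves}
Let $\rho$ have weight less than $2p$, and let $c$ be a simple closed curve enclosing at least one hole. Then $\rho(c)\ne1$. If $\rho(c)$ is elliptic, then $c$ encloses weight $p$ and $\rho(c)$ is conjugate to $b^p$.\qed
\end{lem}

Put
\[
A=\Z/q\times\Q,\qquad \tilde G=\langle a\mid a^p\rangle*A,\qquad \tilde b=(1,1)\in A,\qquad\tilde\mu=a\tilde b.
\]
We project $\tilde G$ to $G$ by $a\mapsto a$ and $(j,t)\mapsto b^j$. The centralizer of $\tilde\mu^k$ is $\langle\tilde\mu\rangle$ for $k\ne0$, and it projects isomorphically to $\langle\mu\rangle$.

Let $\phi:\Z/q\to\Q$ be a function with $\phi(1)=1$ and $\phi(-j)=-\phi(j)$. We say that $\phi$ is \emph{additive} on a set $E$ of pairs if $\phi(i+j)=\phi(i)+\phi(j)$ for all $(i,j)\in E$. Define a map $\ell:G\to\tilde G$ by replacing each syllable $b^j$ of a reduced word by $(j,\phi(j))$. Then $\ell(g^{-1})=\ell(g)^{-1}$. When two reduced words are multiplied, some syllables cancel and at most two are merged. Hence:
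\begin{equation}\label{mult}
\begin{split}
&\text{for given $g,g'\in G$, additivity on one suitable pair}\\
&\text{ensures $\ell(gg')=\ell(g)\ell(g')$.}
\end{split}
\end{equation}

\begin{df}
Let $\rho$ be a system of weight less than $2p$ with product $g$. A \emph{lift} of $\rho$ is a homomorphism $x:\pi_1(\Sigma)\to\tilde G$ which projects to $\rho$, takes each hole of weight $k$ to a conjugate of $\tilde\mu^k$, and takes the outer boundary to $\ell(g)$. A \emph{ring} of $x$ is an isotopy class $c$ of simple closed curves enclosing at least one hole, such that $x(c)$ is elliptic.
\end{df}

A ring splits $\pi_1(\Sigma)$ as $\pi_{\rm out}*_{\langle c\rangle}\pi_{\rm in}$. By Lemma \ref{curves}, $x(c)$ lies in a unique conjugate $uAu^{-1}$ of $A$. For $t\in\Q$ we obtain another lift by keeping $x$ on $\pi_{\rm out}$ and conjugating it by $u(0,t)u^{-1}$ on $\pi_{\rm in}$. The set $O$ of all lifts so obtained is the \emph{orbit} of $x$ along $c$.

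\begin{df}
The graph $\Lambda(\rho)$ has two kinds of vertices: the lifts of $\rho$, and the pairs $(c,O)$ consisting of a ring and an orbit along it. An edge joins $x$ to $(c,O)$ when $x\in O$.
\end{df}

\begin{prop}\label{tree}
There is a number $\nu$, depending only on $p$, with the following property. For every $g\in G$ there is a set $E(g)$ of at most $\nu$ pairs such that, if $\phi$ is additive on $E(g)$, then $\Lambda(\rho)$ is a nonempty tree for every system $\rho$ of weight less than $2p$ with product $g$.
\end{prop}

It is essential that $\nu$ depends neither on $q$ nor on the length of $g$. The idea of obtaining such a bound by comparing long common subwords is suggested by Sela's uniform bounds for solutions of equations in free groups \cite{Sela}. For an earlier use of contractible spaces of transverse maps with a fixed boundary word, see \cite{MP}.

\subsection{Pictures}\label{ss:pictures}

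Suppose that the product is either a cyclically reduced word $g=s_1\cdots s_N$ with $N\ge2$ syllables, or $g=b^p$, in which case we put $N=0$.

Mark points $P_0,\dots,P_{N-1}$ on the outer boundary, starting at the base point, and label the segment from $P_{i-1}$ to $P_i$ by $s_i$. Indices are read modulo $N$. Mark $2k$ points on each hole of weight $k$, and label its segments alternately by $a$ and $b$. We call the marked points \emph{outer} and \emph{inner pins}. By choosing a conjugating element for each hole, we extend $\rho$ to a multiplicative labeling of all homotopy classes of paths between pins or the base point, which agrees with the labels of the segments. We fix this extension. Since $\langle\tilde\mu\rangle\to\langle\mu\rangle$ is an isomorphism, each lift extends uniquely to a labeling over this one in which a segment labeled $s$ receives $\ell(s)$.

Let $\cT$ be the Bass--Serre tree of $G$. It has an edge of length one for each $u\in G$, joining the vertices $u\langle a\rangle$ and $u\langle b\rangle$. The labeling assigns an edge of $\cT$ to each pin in the universal cover $\hat\Sigma$. An equivariant continuous map $f:\hat\Sigma\to\cT$ is \emph{admissible} if it takes each pin to the midpoint of its edge and each boundary segment to a geodesic, at constant speed. If $g=b^p$, we require that each outer boundary line go to the vertex fixed by its stabilizer.

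Admissible maps exist because $\cT$ is contractible. Let $\cM$ be the space of admissible maps, with the uniform metric. It is closed under geodesic homotopies, and so are its balls. Thus $\cM$ is contractible and locally path connected.

For $f\in\cM$, let $U_f\subset\Sigma$ be the open set covered by the preimage of the open edges. A path in $U_f$ between pins has label $1$, and a loop in $U_f$ has trivial image. Approximate $f$, relative to the boundary, by an equivariant map transverse to the midpoints of the edges. Their preimage descends to a compact 1-manifold in $U_f$ whose boundary is the set of pins. A closed curve missing this 1-manifold has elliptic image. We call the collection of its arcs a \emph{picture} of $f$.

These definitions also make sense for holes of negative weight, whose segments are labeled by $b^{-1}$ and $a^{-1}$. We allow such holes in the next two lemmas.

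Assume $N\ge2$. Among the arcs of a picture with both ends on the outer boundary, call a maximal family of parallel ones a \emph{band}. No such arc cuts off a disk without holes, since a nonempty subword of the cyclic word $g$ is nontrivial. Hence the ends of a band form two intervals of consecutive outer pins, its \emph{sides}. The words read along the two sides are mutually inverse, syllable by syllable.

\begin{lem}\label{band}
Suppose that the absolute values of the weights have sum at most $n$, and that $N>6n$. Then every picture has a band with at least $N/6n$ arcs.
\end{lem}

\begin{proof}
Take one arc from each band, and form the dual tree. A vertex of valence at most two corresponds to a region containing a hole, so there are fewer than $2n$ bands. At most $2n$ outer pins are joined to inner pins. Thus the outer pins are divided into at most $4n$ sides and at most $2n$ single pins.
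\end{proof}

\begin{lem}\label{power}
Let $v$ be cyclically reduced with $d\ge2$ syllables, and let $1\le n<pq/2$. If $v^r$ is a product of at most $n$ conjugates of $\mu^{\pm1}$, then $r\le6n$.
\end{lem}

\begin{proof}
Suppose that $r>6n$. A picture for this factorization has a band with more than $d$ arcs. After a cyclic permutation of $v$, two of these arcs join $P_0$ to $P_j$ and $P_d$ to $P_{j-d}$. Put $u=s_{d+1}\cdots s_{j-d}$. The band gives $s_1\cdots s_j=vuv^{-1}$, and periodicity gives $s_1\cdots s_j=v^2u$. Hence $u^{-1}vu=v^{-1}$.

So $u$ reflects the axis of $v$ in $\cT$. Since edge stabilizers are trivial, $u$ has order two, and therefore $w(u)=pq/2$. But the arc from $P_d$ to $P_{j-d}$ expresses $u$ as a product of at most $n$ conjugates of $\mu^{\pm1}$. This contradicts $n<pq/2$.
\end{proof}

\begin{lem}\label{pins}
Let $g$ be cyclically reduced with $N\ge2$ syllables, and let $1\le n<2p$. There is a set $\cP$ of at most $30000n^3$ outer pins, depending only on $g$ and $n$, with the following property. Every picture of every system of weight at most $n$ with product $g$ has an arc joining a pin of $\cP$ either to another pin of $\cP$ or to an inner pin.
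\end{lem}

\begin{proof}
If $N<48n$, take all outer pins. Otherwise put $k=\lfloor N/24n\rfloor$, so that $N<48nk$. Call $i$ a \emph{grid index} if $0\le i<N$ and $k$ divides $i$. There are at most $48n$ of them. For a grid index $i$, put $W=s_{i+1}\cdots s_{i+2k}$. Call $j$ a \emph{partner} of $i$ if
\begin{itemize}
\item $i<j<i+N$ and $s_{j-2k+1}\cdots s_j=W^{-1}$, and
\item $s_{i+1}\cdots s_j$ is a product of at most $n$ conjugates of $\mu$.
\end{itemize}
Let $\cP$ consist of the pins indexed by grid indices and their partners. By Lemma \ref{band}, each picture has a band with at least $4k$ arcs. A side of it contains $P_i,\dots,P_{i+2k}$ for some grid index $i$, and the arc from $P_i$ ends at a partner of $i$.

It remains to count the partners of $i$. Suppose that an interval of $k$ consecutive integers contains partners $j_0<\dots<j_h$, where $h\ge1$. Their differences are periods of the word $W^{-1}$, which has length $2k$. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $d+d'$ with periods $d,d'$ has period $\gcd(d,d')$. Hence all these differences are multiples of the least period of $W^{-1}$. This period is even, so $s_{j_0+1}\cdots s_{j_h}=v^r$ with $v$ cyclically reduced and $r\ge h$. By the second condition on partners, $v^r$ is a product of at most $2n$ conjugates of $\mu^{\pm1}$. As $2n<4p\le pq/2$, Lemma \ref{power} gives $h\le12n$. Therefore
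\[
\#\cP\le48n\bigl(1+48n(12n+1)\bigr)\le30000n^3.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{tree}}\label{ss:treeproof}

By induction on $n<2p$, we construct sets $E_n(g)$ which work for all systems of weight at most $n$, with sizes bounded in terms of $p$. A system without holes has product $1$, and its graph is a point. So we can put $E_0(g)=\emptyset$.

Let $n\ge1$. If $g=ug'u^{-1}$, then by \eqref{mult} two pairs ensure that $\ell(g)=\ell(u)\ell(g')\ell(u)^{-1}$. Conjugation by $\ell(u)$ then identifies the graphs for $g'$ with those for $g$. If $g=1$, there are no holes, by Lemma \ref{curves}. By the same lemma, it remains to treat $g=b^p$ and cyclically reduced words with $N\ge2$.

\medskip
{\bf Step 1}. \
Let $g=b^p$, so that the weight is $p$. Take $E_n(g)=\{(j,1)\mid1\le j<p\}$, which gives $\ell(g)=\tilde b^p$. We show that the lifts form a single orbit.

Regard a picture as a plane graph whose vertices are the holes. It has $p$ edges. Each boundary curve of a thin neighborhood of a component has elliptic image, so it encloses all of the holes or none. It follows that the graph is connected and that its bounded faces contain no holes. The corners of a face are hole segments, all with the same label, because they map into the star of one vertex of $\cT$. A bounded face with $r$ corners thus gives $a^r=1$ or $b^r=1$, where $1\le r\le p$. So it contains all $p$ segments labeled $a$, and there is at most one bounded face. Euler's formula now shows that there are at least $p$ holes. Hence there are exactly $p$, each of weight one, and the picture is a cycle through them. It has a disk with the $a$-segments on its inside and an annulus with the $b$-segments on its outside.

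Let $\alpha$ be an embedded arc between distinct pins which is not homotopic to an arc of this cycle. Make it meet the cycle minimally. It is divided into subarcs lying alternately in the disk and in the annulus. Slide the ends of the subarcs along the arcs of the cycle to pins. By minimality, each subarc in the disk has label $a^r$ with $0<r<p$. Each subarc in the annulus is parallel to part of the inner boundary of the annulus, so it has label $b^{\pm r}$ with $0<r\le p$. Thus the label of $\alpha$ is a nonempty reduced word. Consequently all pictures of $\rho$ have the same arcs up to homotopy.

A lift $x$ has an admissible map to the Bass--Serre tree of $\tilde G$, and a picture of this map is also a picture of $\rho$. So $x$ gives the label $1$ to every arc of the cycle. It is then determined by the label of one path across the annulus from the base point to a pin. This label commutes with $\tilde b^p$, so it lies in $A$. Conversely, the $\rho$-label of the path lies in $\langle b\rangle$, and each of its preimages in $A$ defines a lift. Thus the lifts form one orbit along the outer boundary. By Lemma \ref{curves} there is no other ring, and $\Lambda(\rho)$ is a star.

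\medskip
{\bf Step 2}. \
Now let $N\ge2$, and take $\cP$ from Lemma \ref{pins}. Let $R$ consist of $a^{-1}$, $b^{-1}$ and the subwords of the cyclic word $g$ between consecutive pins of $\cP$. For every sequence $r_1,\dots,r_h$ in $R$ with $h\le\#\cP+2n$, put into $E_n(g)$ the set $E_{n-1}(r_1\cdots r_h)$, together with pairs ensuring
\begin{equation}\label{pieces}
\ell(r_1)\cdots\ell(r_h)=\ell(r_1\cdots r_h).
\end{equation}
The size of $E_n(g)$ is bounded in terms of $p$. Assume that $\phi$ is additive on it, and write $\Lambda=\Lambda(\rho)$. We associate a subtree of $\Lambda$ with each $f\in\cM$.

Call a pin \emph{special} if it is inner or belongs to $\cP$. Consider the components of $U_f$ which contain a pin of $\cP$ and another special pin. By Lemma \ref{pins} there is at least one. A \emph{cut} of $f$ is the homotopy class of a path between distinct special pins in such a component. Let $\Lambda_f$ be the subgraph spanned by
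\begin{itemize}
\item the lifts which give every cut the label $1$, and
\item the vertices $(c,O)$ such that $O$ consists of such lifts and $c$ has geometric intersection number zero with every cut.
\end{itemize}

We claim that $\Lambda_f$ is a nonempty tree. In each of the above components, choose an embedded tree which meets $\partial\Sigma$ exactly in its leaves, and whose leaves are the special pins of the component. Let $\tau$ be the union of these trees. By Lemma \ref{curves}, $U_f$ contains no simple closed curve enclosing a hole, so every loop in $U_f$ is null-homotopic in $\Sigma$. Hence the cuts are precisely the classes of paths in $\tau$ between distinct leaves. By the bigon criterion, a ring has intersection number zero with all cuts if and only if it can be isotoped off $\tau$.

Cut $\Sigma$ along $\tau$. Since every component of $\tau$ meets the outer boundary, the pieces are disks whose holes are the holes of $\Sigma$ not touched by $\tau$. Each piece has weight less than $n$. Indeed, either $\tau$ touches a hole, or it contains an arc between outer pins, and such an arc has holes on both sides. The product of each piece is one of the elements $r_1\cdots r_h$ considered above. By van Kampen's theorem and \eqref{pieces}, giving a lift in $\Lambda_f$ is the same as giving a lift of the system on each piece. The rings disjoint from $\tau$, and their orbits, are those of the pieces.

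By induction, the graph of each piece is a nonempty tree. A piece of weight less than $p$ has no ring, so its tree is a point. Since $n<2p$, at most one piece has weight $p$ or more. Thus $\Lambda_f$ is the tree of that piece, or a point. This proves the claim.

\medskip
{\bf Step 3}. \
We assemble the trees $\Lambda_f$, using three properties.
\begin{enumerate}[(i)]
\item If $f'$ is close enough to $f$, then $\Lambda_{f'}\subset\Lambda_f$.
\item For each lift $x$ there is a nonempty connected set $\cM_x\subset\cM$ such that $x\in\Lambda_f$ for all $f\in\cM_x$.
\item For each vertex $(c,O)$ there is an $f\in\bigcap_{x\in O}\cM_x$ such that $\Lambda_f$ contains the star of $(c,O)$.
\end{enumerate}
Property (i) holds because the compact set $\tau$ stays in $U_{f'}$. For (ii), let $\cM_x$ consist of the projections of the admissible maps for $x$ into the Bass--Serre tree of $\tilde G$. It is connected by geodesic homotopies. Projection does not change the preimage of the open edges, so $x$ gives every cut of such an $f$ the label $1$.

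For (iii), take $x\in O$. Choose an admissible map for $x$ which sends each line over $c$ to the vertex fixed by its stabilizer, and let $f$ be its projection. Then $c$ misses $U_f$. Suppose that $x'\in O$ is obtained from $x$ by the element $v=u(0,t)u^{-1}$. Keep the map on the part of $\hat\Sigma$ corresponding to $\pi_{\rm out}$, compose it with $v$ on the part corresponding to $\pi_{\rm in}$, and extend $x'$-equivariantly. The two definitions agree on the common line, since $v$ fixes its image. The result is admissible for $x'$, and it still projects to $f$. This proves (iii).

By (i), the component of $\Lambda$ containing $\Lambda_f$ is locally constant in $f$, and hence constant. By (ii) and (iii), $\Lambda$ is therefore connected.

Let $\hat\Lambda\to\Lambda$ be the universal covering. Since each $\Lambda_f$ is a nonempty tree, restriction is a bijection from sections over $\Lambda_f$ to sections over $\Lambda_{f'}$ whenever $\Lambda_{f'}\subset\Lambda_f$. By (i), these sets of sections form a covering space of $\cM$. As $\cM$ is contractible, we can choose sections $s_f$ over $\Lambda_f$ which are compatible for nearby $f$. By (ii), $s_f(x)$ takes the same value for all $f\in\cM_x$. By (iii), these values extend to a section over each star. So $\hat\Lambda\to\Lambda$ has a section, and $\Lambda$ is a tree.\qed

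\section{Proof of Theorem \ref{lower}}\label{s:proof}

Let $\nu$ be as in Proposition \ref{tree}, and put $q_0(p)=\max\{4p,\,4^{3\nu+1}+1\}$. Let $S$ be a connected closed surface braid of degree $n<2p$, and let $\rho$ be meridional. We must show that $\theta(S,\rho)=0$. We will find a subsurface of $S$ which carries the dual of $\kappa/pq$ and on which $Q$ vanishes.

Fix $*\in\partial D^2$. For a regular value $y\in S^2$, let $\Sigma_y$ be the fiber $D^2\times\{y\}$ with small disks around its points of $S$ removed, based at $(*,y)$. Since $\{*\}\times S^2$ is simply connected, $\rho$ induces a well-defined system $\rho_y$ on $\Sigma_y$. It has $n$ holes of weight one, and its product $g$ does not depend on $y$.

Define $e:\tilde G\to\Q$ by $e(a)=0$ and $e(j,t)=t$. Then $e(\tilde\mu)=1$. So for any lift $x$ of $\rho_y$, the composite $e\circ x$ is the linking number with $S$.

\medskip
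{\bf Step 1}. \
We choose $\phi$ by the standard rectification argument (cf.\ \cite{BLR}). Let $J\subset\Z/q$ consist of $1$ and of the elements $i,j,i+j$ for $(i,j)\in E(g)$. Then $q>4^{\#J}$. By the pigeonhole principle, there is an $r\not\equiv0\pmod q$ such that $rj/q$ is at distance less than $1/4$ from $\Z$ for all $j\in J$. Let $\phi_0(j)$ be the representative of $rj/q$ modulo $1$ in $(-1/2,1/2)$, with $\phi_0(j)=0$ if $rj/q\equiv1/2$. Then $\phi_0$ is odd and $\phi_0(1)\ne0$. For $(i,j)\in E(g)$, the number $\phi_0(i)+\phi_0(j)-\phi_0(i+j)$ is an integer of absolute value less than $3/4$, so it is zero. Put $\phi=\phi_0/\phi_0(1)$.

\medskip
{\bf Step 2}. \
We divide $S^2$ into regions. By Proposition \ref{tree}, the graphs $\Lambda(\rho_y)$ form a locally constant bundle of trees over the set of regular values.

Near a branch value, choose standard generators $m_1,\dots,m_n$ of $\pi_1(\Sigma_y)$ in which the local monodromy is $\sigma_1^{\pm1}$. Then $\rho(m_1)=\rho(m_2)$. Merge the first two holes into one hole of weight two. By Proposition \ref{tree}, the resulting system has a lift. It takes $m_1m_2$ to $\tilde z^2$ for some conjugate $\tilde z$ of $\tilde\mu$. Since $\mu^2$ has only one square root, $\tilde z$ projects to $\rho(m_1)$. Sending both $m_1$ and $m_2$ to $\tilde z$ gives a lift of $\rho_y$ which is fixed by the local monodromy.

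These lifts define a section of the bundle near the branch values. The fibers are contractible, so it extends over all regular values. Make it transverse to the midpoints of the edges. Their preimage is a finite set of disjoint circles, which divide $S^2$ into compact regions of two types.
\begin{enumerate}[(I)]
\item The region carries a locally constant family of lifts $x_y$, away from the branch values.
\item The region contains no branch value, and carries a locally constant family of pairs $(c_y,O_y)$.
\end{enumerate}
Each circle separates regions of different types, and $x_y\in O_y$ along it.

Let $S^{\rm in}$ be the set of points of $S$ which lie over regions of type II and inside the rings $c_y$. It is a compact subsurface, and a $p$-fold covering of the union of these regions.

\medskip
{\bf Step 3}. \
We show that $\kappa$ vanishes on $S-S^{\rm in}$. Let $\gamma(t)$, $0\le t\le1$, be a loop in this set. We may assume that its projection $y(t)$ avoids the branch values and is transverse to the circles. Take a push-off $\gamma^+$ within the fibers. Choose paths $\eta_t$ in $\Sigma_{y(t)}$ from the base point to $\gamma^+(t)$, continuously in $t$, and let $m_t$ be the corresponding meridians. The loop $\omega=\eta_1\eta_0^{-1}$ represents $\gamma^+$ in $\pi_1(S^4-S)$, and $m_1=\omega m_0\omega^{-1}$ in $\pi_1(\Sigma_{y(0)})$. The element $z=\rho(m_t)$ is independent of $t$.

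Fix $u\in G$ with $z=u\mu u^{-1}$. Each conjugate $\tilde z$ of $\tilde\mu$ over $z$ is uniquely of the form $\tilde u\tilde\mu\tilde u^{-1}$ with $\tilde u$ over $u$. Put $h(\tilde z)=e(\tilde u)$. If $v\in\tilde G$ projects to $z^k$, then $v\tilde u\tilde\mu^{-k}$ projects to $u$, and so
\begin{equation}\label{height}
h(v\tilde zv^{-1})=h(\tilde z)+e(v)-k.
\end{equation}

Suppose that $y(t)$ lies in a region of type II. Since $\gamma(t)$ is outside the ring, $m_t=\alpha m'\alpha^{-1}$ for some $m'\in\pi_{\rm out}$. Two lifts $x,x'\in O_{y(t)}$ agree on $m'$. Hence $x'(m_t)$ is the conjugate of $x(m_t)$ by $v=x'(\alpha)x(\alpha)^{-1}$. This $v$ projects to $1$ and has $e(v)=0$. By \eqref{height}, $h(x(m_t))$ is the same for all $x\in O_{y(t)}$.

We therefore obtain a well-defined, locally constant function $t\mapsto h(x(m_t))$, where $x=x_{y(t)}$ over type I and $x\in O_{y(t)}$ over type II. At $t=0$ and $t=1$ we can use the same lift $x$. Write $\rho(\omega)=z^k$. Then \eqref{height} gives
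\[
0=h(x(m_1))-h(x(m_0))=\lk(\gamma^+,S)-k=-\kappa(\gamma).
\]
It follows that the Poincar\'e dual of $\kappa/pq$ lies in the image of $H_1(S^{\rm in};\Z)$.

\medskip
{\bf Step 4}. \
We show that $Q$ vanishes on this image. First we construct some homomorphisms which detect linking numbers.

Let $\bar A=A/\langle\tilde b^p\rangle$, written additively. The class $\bar b$ of $\tilde b$ has order $p$, and we call the cosets of $\langle\bar b\rangle$ \emph{blocks}. Extend $A\to\bar A$ to $\psi:\tilde G\to\bar A$ by $\psi(a)=-\bar b$. The kernel $H$ of $\psi$ contains all conjugates of $\tilde\mu$. Define the \emph{color} of $u\tilde\mu u^{-1}$ to be $\psi(u)$. It is well defined and invariant under conjugation by $H$.

Let $\xi:\bar A\to\Q$ be any function with sum zero on each block. Write $\xi(j)=\zeta(j)-\zeta(j-\bar b)$. In the Bass--Serre tree of $\tilde G$, give the edge $u$, oriented from $uA$ to $u\langle a\rangle$, the value $\zeta(\psi(u))$. This cochain is $H$-invariant. Summing it along the path from any vertex to its translate defines a homomorphism $\chi_\xi:H\to\Q$, which vanishes on elliptic elements. The path from $uA$ to $u\tilde\mu A$ runs forward along the edge $u$ and backward along the edge $ua$. So $\chi_\xi$ takes the value $\xi(j)$ on each conjugate of $\tilde\mu$ of color $j$.

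Now take one of the circles of Step 2, with its lift $x$ and ring $c$, and let $L$ be the link over it. The monodromy fixes $x$, so Artin's presentation gives a homomorphism $x:\pi_1(S^3-L)\to H$. Each component of $L$ thus has a color.

Since $x(c)$ is elliptic, $\chi_\xi(x(c))=0$ for all $\xi$. Hence any two colors in the same block occur equally often among the $p$ holes inside $c$. These holes therefore have distinct colors, which form one block $\Pi$. The monodromy preserves $c$ and the colors, so it fixes each of these holes. They give components $C_i$ of $L$, indexed by $i\in\Pi$. Let $L_j$ be the union of the components of color $j$ outside $c$. Each $C_i$ runs once along the solid torus swept out by the disk bounded by $c$. Hence $l_j=\lk(C_i,L_j)$ does not depend on $i$.

There are $n-p<p$ holes outside $c$. This has two consequences. First, $L_j$ is empty for some $j\in\Pi$. Second, every block other than $\Pi$ contains a color which does not occur in $L$. So for each $j\in\Pi$ we can choose $\xi$, with sum zero on all blocks, which is $1-1/p$ at $j$ and $-1/p$ at all other colors of $L$. Then $\chi_j=\chi_\xi+e/p$ is $1$ on the meridians of $L$ of color $j$, and $0$ on the others.

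The preferred longitude of $C_i$ commutes with its meridian, so its image under $x$ is the $k_i$-th power of the image of the meridian, for some $k_i$. Applying $\chi_j$ for $j\in\Pi-\{i\}$, then $\chi_i$, and then $e$, we obtain
\[
\lk(C_i,C_j)+l_j=0,\qquad l_i=k_i,\qquad \lk(C_i,L-C_i)=k_i.
\]
By the first equation and the symmetry of linking numbers, the $l_j$ with $j\in\Pi$ are all equal. One of them is zero, so $\lk(C_i,L-C_i)=0$ for every $i$. By \eqref{Qlk}, $Q(C_i)=0$.

We have shown that $S^{\rm in}$ is a trivial covering over every boundary circle of each region of type II. These regions are planar, so the covering is trivial, and the components of $S^{\rm in}$ are planar. Hence $H_1(S^{\rm in})$ is generated by the disjoint curves $C_i$ over the various circles, and $Q$ vanishes on its image. Together with Step 3, this gives $\theta(S,\rho)=0$.\qed

\begin{rem}
The number $q_0(p)$ is effective, but large: the construction in Section \ref{ss:treeproof} gives $\log\log q_0(p)=O(p^4\log p)$. For $p=2$, Nakamura \cite{N} obtained the value four for every odd $q\ge3$. For each $p\ge3$, the finitely many cases $p<q<q_0(p)$ are not decided here. For them we obtain only $p+1\le\Braid(S'(K_{p,q}))\le2p$, where the lower bound is proved as at the end of Section \ref{s:example}.
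\end{rem}

\section{Example: spun $T^2$-knots}\label{s:example}

We prove Theorem \ref{spun}. Let $V_m$ be the trivial closed surface braid of degree $m$, consisting of $m$ parallel spheres. Its group is the free group of a fiber, with standard generators $x_1,\dots,x_m$. A conjugate of a generator determines a homotopy class of paths from the base point to $V_m$. For two such conjugates $y,y'$, let $[y,y']$ denote the orientation-compatible 1-handle whose core is the union of the two paths. It is unchanged when $y$ and $y'$ are conjugated simultaneously.

We use two standard facts. First, the result of surgery along such a handle depends only on the homotopy class of its core, with the ends allowed to move on the surface \cite{HK,Boyle88}. In particular, in the presence of $[y,y']$, we can slide $[y,y'']$ to $[y',y'']$. Second, surgery along handles whose cores are embedded arcs in distinct fibers produces a closed surface braid of the same degree. Each handle contributes a free edge, surrounded by loops, to its chart \cite{Kamada}.

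Let $K$ be the closure of an $m$-braid $\beta$, which acts on the free group by Artin's representation. Divide $K$ into the braid and the $m$ closing arcs, and push the closing arcs close to $\partial B^3$. The braid, with its ends extended to $\partial B^3$, spins to $V_m$. Each closing arc spins to the tube of a 1-handle. Thus $S(K)$ is obtained from $V_m$ by surgery along
\begin{equation}\label{artin}
[x_i,\beta(x_i)],\qquad i=1,\dots,m.
\end{equation}

Let $I$ be a set of $k$ indices. We claim that any surface obtained from $V_m$ by handles of the form $[x_i,\beta^r(x_i)]$, with $i\in I$ and $r\in\Z$, has braid index at most $m+k$. To see this, add a sheet with meridian $z_i$ for each $i\in I$, outside the disk on which $\beta$ acts. The core of $[z_i,x_i]$ is an embedded arc in a fiber. So is its image under $\beta^r$, which is the core of $[z_i,\beta^r(x_i)]$. Surgery along $[z_i,x_i]$ absorbs the new sphere and turns $[z_i,\beta^r(x_i)]$ into $[x_i,\beta^r(x_i)]$. This proves the claim.

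For a general knot, take $I=\{1,\dots,m-1\}$. Since $K$ is connected and $m\ge2$, there is a $j\in I$ with $\beta(x_j)=vx_mv^{-1}$ for some $v$. Use the first $m-1$ handles of \eqref{artin}, together with $[x_j,\beta^2(x_j)]$. The last handle slides to
\[
[\beta(x_j),\beta^2(x_j)]=[vx_mv^{-1},\ \beta(v)\beta(x_m)\beta(v)^{-1}].
\]
After the first $m-1$ surgeries, we have $\beta(x_i)=x_i$ in the group for $i<m$. This also holds for $i=m$, because $\beta$ fixes $x_1\cdots x_m$. Hence $\beta(v)=v$ in this group, and the last core is homotopic to that of $[x_m,\beta(x_m)]$. The resulting surface is $S(K)$, so $\Braid(S(K))\le2m-1$.

For the torus knot, one extra sheet is enough. Let $m=p$ and $\delta=x_1\cdots x_p$, and define $x_i$ for all integers $i$ by $x_{i+p}=\delta^{-1}x_i\delta$. Up to mirror image, which does not affect the braid index, $K_{p,q}$ is the closure of the braid with $\beta(x_i)=x_{i+q}$. Take $I=\{1\}$ and the handles $[x_1,x_{1+rq}]$ for $r=1,\dots,p$. They slide to
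\[
[x_{1+(r-1)q},\,x_{1+rq}],\qquad r=1,\dots,p.
\]
The handle $[x_i,x_{i+q}]$ depends only on $i$ modulo $p$, and $q$ is coprime to $p$. So these are exactly the handles \eqref{artin}, and $\Braid(S(K_{p,q}))\le p+1$.

Conversely, a closed surface braid of degree $n$ and genus one has a branch point, so its group is generated by $n-1$ meridians. Rost and Zieschang \cite{RZ} proved that, for $p<q$, the group of $K_{p,q}$ cannot be generated by fewer than $p$ meridians. Hence $n\ge p+1$.\qed

\end{document}
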